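\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}_\beta}
\newcommand{\p}{\partial}
\newcommand{\sd}{\tilde d}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

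\begin{document}

\title[Minimizing movements for droplets without density estimates]
{Minimizing movements for mean curvature flow of droplets
without density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellettini and Kholmatov on the
existence and $\frac12$-H\"older continuity of a weak mean curvature flow of
droplets with prescribed contact angle. Density estimates and covering
arguments are replaced by the submodularity of the perimeter, applied to
translates of a minimizer. The same idea proves their conditional result on
distributional solutions, with no restriction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The equilibrium shapes of a liquid drop on a solid support are a classical
subject of the calculus of variations \cite{Finn,CM,Maggi}. This paper concerns
the associated gradient flow. The droplet is a set $E(t)$ in the half-space
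$\Omega=\R^n\times(0,+\infty)$, $n\ge1$, and it evolves according to
\begin{equation}\label{mcf}
V=H_{E(t)}\quad\text{on }\Omega\cap\p E(t),\qquad
\nu_{E(t)}\cdot e_{n+1}=\beta\quad\text{on }
\overline{\Omega\cap\p E(t)}\cap\p\Omega .
\end{equation}
Here $V$ is the inward normal velocity, $H_{E(t)}$ is the mean curvature,
$\nu_{E(t)}$ is the outer normal, and the given function
$\beta\in L^\infty(\p\Omega)$ fixes the contact angle.

Bellettini and Kholmatov \cite{BK} constructed global weak solutions of
\eqref{mcf} with the scheme of Almgren--Taylor--Wang \cite{ATW} and
Luckhaus--Sturzenhecker \cite{LS}. For $E,F\in\cS:=BV(\Omega,\{0,1\})$ and
$\lambda\ge1$ put
$$
\cC_\beta(E):=P(E,\Omega)-\int_{\p\Omega}\beta\chi_E\,d\cH^n,\qquad
\cA(E,F,\lambda):=\cC_\beta(E)+\lambda\int_{E\Delta F}d_F\,dx,
$$
where $d_F:=\dist(\cdot,\Omega\cap\p F)$. The notion of solution is due to
De Giorgi \cite{DG}.

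\begin{definition}\label{def:GMM}
A discrete flow starting from $E_0\in\cS$ is a sequence
$\{E_\lambda(k)\}_{k\ge0}$ such that $E_\lambda(0)=E_0$ and $E_\lambda(k)$
minimizes $\cA(\cdot,E_\lambda(k-1),\lambda)$ in $\cS$ for $k\ge1$. A map
$E:[0,+\infty)\to\cS$ is a generalized minimizing movement (GMM) starting from
$E_0$ if, for some $\lambda_j\to+\infty$ and some discrete flows,
$$
\lim_{j\to+\infty}|E_{\lambda_j}([\lambda_jt])\Delta E(t)|=0
\qquad\text{for all }t\ge0 .
$$
\end{definition}

The main theorem of \cite{BK} (Theorem 7.1 there) says that a GMM exists for
every bounded $E_0$, and that each GMM is uniformly bounded and
$\frac12$-H\"older continuous in time. It is complemented by
\cite[Theorem 8.6]{BK}: if no perimeter is lost in the limit and $n\le6$, then
the GMM solves \eqref{mcf} in the sense of distributions. For later work on the
contact angle problem we refer to \cite{Kh1,Kh2,EJ}.

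The difficulty in the existence theorem is that $\int_{E\Delta F}d_F\,dx$
controls $|E\Delta F|$ only away from $\p F$. One therefore has to bound the
volume of a thin tube around the boundary of a minimizer. The established
route has four stages: an $L^\infty$-bound for the displacement; two-sided
volume density estimates, obtained from the isoperimetric inequality and a
differential inequality; a perimeter density estimate, obtained from the
relative isoperimetric inequality; and a covering theorem. The shortest proof
for droplets that we know, in \cite[Section 2]{Kh2}, goes through all four.
The same estimates underlie \cite{LS,MSS,CDM} and the recent papers
\cite{CNP,DGS}.

We use none of these stages. A tube around $\p E$ is the difference between the
union and the intersection of the small translates of $E$. If $E$ is a
minimizer, its horizontal translates are one-sided minimizers of a slightly
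perturbed functional, and by submodularity their union has no more energy than
$E$, however many translates are taken. The same goes for intersections. This
bounds the perimeters, and the volume of the tube is then estimated one
coordinate direction at a time. No perimeter bound is needed after the last
direction. We take the vertical one last, so the wall and the roughness of
$\beta$ cause no trouble.

Section \ref{sec:prel} collects the textbook facts we rely on. In Section
\ref{sec:min} we obtain minimizers by the direct method and confine them with
one explicit barrier, which plays the role of the Winterbottom shapes in
\cite{Kh2}. Section \ref{sec:tube} contains the translation argument, with the
following outcome (Proposition \ref{prop:tube}): {\it if
$-1\le\beta\le1-2\kappa$, $E$ minimizes $\cA(\cdot,F,\lambda)$, and
$\lambda\ell^2$ is small in terms of $n$ and $\kappa$, then}
$$
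|\{d_E<\ell\}|\le\frac{4(n+1)}{\kappa}\,\ell\;\cC_\beta(F).
$$

In Section \ref{sec:GMM} we deduce the existence theorem (Theorem
\ref{teo:GMM}) by the usual summation argument of \cite{ATW,LS}. The H\"older
constant, of order $\kappa^{-n-2}$ in \cite{BK}, becomes
$4\sqrt{(n+1)/\kappa}$. For continuity at $t=0$ we assume $|\p E_0|=0$, as in
\cite{Kh2,DGS}. The condition $|\overline{E_0}\setminus E_0|=0$ of \cite{BK} is
the same for open sets, but in general it does not suffice (Remark
\ref{rem:initial}).

Section \ref{sec:distr} is not needed for existence. There we localize the
translation argument and prove the result on distributional solutions for all
$n\ge1$ (Theorem \ref{teo:distr}). This avoids the blow-up and the Bernstein
theorem, which are the source of the restriction $n\le6$ in \cite{LS,MSS,BK}.
The result remains conditional. An unconditional result, for $n\le6$ and
without a wall, was recently obtained in \cite{DGS} in terms of Brakke flows.
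The comparison principles and the short time existence result of \cite{BK} are
neither used nor revisited.

The two ingredients of our argument are familiar separately. Submodularity is
the standard tool for one-sided minimizers, for instance for minimizing hulls
\cite{HI} and mean convex discrete flows \cite{DPL,CN}. Comparison with
translates is the standard source of Lipschitz bounds in the level set form
\cite{Ch} of the scheme. What we have not found in the literature is their
combination into a tube estimate for arbitrary minimizers.

\section{Some preliminaries}\label{sec:prel}

\subsection{Notation}
We write $x=(\hat x,x_{n+1})$, $\Omega_\delta:=\R^n\times(0,\delta)$ and
$P(E):=P(E,\R^{n+1})$. On $\p\Omega$ the symbol $\chi_E$ denotes the trace,
which is the characteristic function of a set $\Tr(E)\subseteq\R^n$. Thus
$P(E)=P(E,\Omega)+\cH^n(\Tr(E))$ for $E\in\cS$. As in \cite{BK}, each $E\in\cS$
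is represented by its points of density one. Hence, for open $O$,
\begin{equation}\label{repr}
|O\cap E|=0\ \Longrightarrow\ O\cap E=\emptyset,\qquad\qquad
|O\setminus E|=0\ \Longrightarrow\ O\subseteq E .
\end{equation}
For $F\ne\emptyset$ the signed distance $\sd_F$ equals $-d_F$ in $F$ and $d_F$
in $\Omega\setminus F$. It is $1$-Lipschitz in the convex set $\Omega$, and
$|\nabla\sd_F|=1$ a.e.\ in $\Omega\setminus\p F$. Level sets of $d_F$ and
$\sd_F$ are taken in $\Omega$. We set $d_\emptyset:=+\infty$, so a discrete
flow that becomes empty stays empty.

\subsection{Some facts about sets of finite perimeter}
We use freely the compactness theorem in $BV$ and the coarea and Gauss--Green
formulas \cite{AFP,Maggi}. For open $O$ the functional $\Phi=P(\cdot,O)$ is
$L^1$-lower semicontinuous and {\it submodular}:
$$
\Phi(A\cup B)+\Phi(A\cap B)\le\Phi(A)+\Phi(B).
$$
If $w:\Omega\to\R$ is Lipschitz, $E\subseteq\Omega$ and $P(E,\Omega)<+\infty$,
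then for a.e.\ $s$
\begin{equation}\label{cut}
P(E\cap\{w>s\},\Omega)=P(E,\{w>s\})+\cH^n(E\cap\{w=s\}).
\end{equation}
We also recall one-dimensional slicing \cite[Section 3.11]{AFP}. If
$A\subset\R^{n+1}$ has finite measure and perimeter, then almost every line
parallel to $e_i$ meets $A$, up to a null set, in finitely many intervals. The
number of their endpoints in an open set $O$, integrated over the lines, is at
most $P(A,O)$.

\begin{lemma}[\bf Translates]\label{lem:transl}
\
\begin{itemize}
\item[a)] Let $A\subset\R^{n+1}$ have finite measure and perimeter, and let
$I\subset(-\ell,\ell)$ be finite with $0\in I$. If $A'$ is the union or the
intersection of the sets $A+se_i$, $s\in I$, then $|A'\Delta A|\le\ell P(A)$.
\item[b)] Let $E\in\cS$ and let $U\subset\R^{n+1}$ be open and nonempty. The
sets $\bigcup_{z\in U}(E+z)$ and $\bigcap_{z\in U}(E+z)$ change only by null
sets if $z$ is restricted to $U\cap\Q^{n+1}$.
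\end{itemize}
\end{lemma}

\begin{proof}
a) On almost every line parallel to $e_i$, a length of at most $\ell$ is added
(or removed) at each endpoint.

b) Let $N$ be the complement of the rational union. Then $|N\cap(E+z)|=0$ for
rational $z\in U$, and hence for all $z\in U$ by the continuity of translations
in $L^1$. By Fubini's theorem $|E\cap(x-U)|=0$ for a.e.\ $x\in N$, and by
\eqref{repr} such an $x$ lies in no $E+z$, $z\in U$. In the same way, a.e.\ $x$
in the rational intersection satisfies $|(x-U)\setminus E|=0$, and so lies in
every $E+z$, $z\in U$.
\end{proof}

\subsection{The capillary functional}
The next lemma is well known \cite{CM,BK}; we include a proof.

\begin{lemma}[\bf Coercivity and lower semicontinuity]\label{lem:cap}
Let $-1\le\beta\le b:=1-2\kappa$ with $\kappa\in[0,\frac12]$. Then $\cC_\beta$
is submodular and $L^1(\Omega)$-lower semicontinuous on $\cS$, and
\begin{equation}\label{coer}
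\kappa P(E)\le\cC_b(E)\le\cC_\beta(E)\le\cC_{-1}(E)=P(E).
\end{equation}
\end{lemma}

\begin{proof}
Submodularity is inherited from $P(\cdot,\Omega)$, since the trace is linear.
Vertical slicing gives
$$
\frac1\delta\int_{\Omega_\delta}|\chi_E(x)-\chi_E(\hat x,0)|\,dx
\le P(E,\Omega_\delta),\qquad\delta>0 .
$$
Letting $\delta\to+\infty$ we get $\cH^n(\Tr(E))\le P(E,\Omega)$. This proves
\eqref{coer}, because
$$
\cC_b(E)-\kappa P(E)=(1-\kappa)\big(P(E,\Omega)-\cH^n(\Tr(E))\big).
$$
The slicing inequality also shows that
$P(E,\{x_{n+1}>\delta\})-\frac1\delta\int_{E\cap\Omega_\delta}\beta(\hat x)\,dx$
is at most $\cC_\beta(E)$ and tends to $\cC_\beta(E)$ as $\delta\to0^+$. So
$\cC_\beta$ is a supremum of lower semicontinuous functionals.
\end{proof}

\section{Minimizers of the Almgren--Taylor--Wang-type functional}\label{sec:min}

For the rest of the paper we assume that
\begin{equation}\label{hyp}
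-1\le\beta\le b:=1-2\kappa\quad\text{$\cH^n$-a.e.\ on $\p\Omega$, for some }
\kappa\in(0,\tfrac12].
\end{equation}
Our barriers are the sets
$$
K_r:=\{x\in\Omega:\ u(x)\le r\},\qquad u(x):=x_{n+1}+\kappa\sqrt{1+|\hat x|^2}.
$$
They are bounded, and empty for $r\le0$. The smooth field
$\zeta:=\nabla u/|\nabla u|$ has bounded derivatives and satisfies
$\zeta\cdot e_{n+1}\ge1/(1+\kappa)\ge b$. Moreover $\Div\zeta>0$ in $\R^{n+1}$,
since the level sets of $u$ are graphs with negative definite Hessian.

\begin{proposition}[\bf Existence and confinement of minimizers]\label{prop:min}
Let $F\in\cS$ be nonempty with $F\subseteq K_r$, and let
$0<c\le\inf_{K_r}\Div\zeta$. Then $\cA(\cdot,F,\lambda)$ has a minimizer in
$\cS$. Every minimizer $E$ is contained in $K_{r-c/\lambda}$ and satisfies
\begin{gather}
\cC_\beta(E)+\lambda\int_{E\Delta F}d_F\,dx\le\cC_\beta(F),\label{diss}\\
\cC_\beta(E)-\cC_\beta(G)\le\lambda\int_\Omega(\chi_G-\chi_E)\,\sd_F\,dx
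\qquad\forall G\in\cS.\label{min}
\end{gather}
\end{proposition}

\begin{proof}
Along a minimizing sequence $\{G_i\}$, both $P(G_i)$ and
$\int_{G_i\setminus F}d_F\,dx$ are bounded, by \eqref{coer}. As
$d_F(x)\to+\infty$ for $|x|\to+\infty$, the sequence is precompact in
$L^1(\Omega)$. Any limit point is a minimizer, by Lemma \ref{lem:cap} and
Fatou's lemma. Comparing a minimizer $E$ with $F$ and with $G$ gives
\eqref{diss} and \eqref{min}.

Let $E':=E\cap\{u>s\}$. For a.e.\ $s$, the Gauss--Green formula, \eqref{cut}
and \eqref{min} give
\begin{align*}
\int_{E'}\Div\zeta\,dx
&\le P(E,\Omega\cap\{u>s\})-\cH^n(E\cap\{u=s\})
-\int_{\p\Omega}\beta\chi_{E'}\,d\cH^n\\
&=\cC_\beta(E)-\cC_\beta(E\setminus E')\le-\lambda\int_{E'}\sd_F\,dx .
\end{align*}
The upward ray from $x\in F$ meets $\p F$ within distance $r-u(x)$. Hence
$\sd_F\ge u-r$ in $F$, while $\sd_F\ge0$ elsewhere. So for $s>r-c/\lambda$ we
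have $\Div\zeta+\lambda\sd_F>0$ in $E'$, which forces $|E'|=0$.
\end{proof}

\section{Translates of minimizers and the tube estimate}\label{sec:tube}

In this section $F\in\cS$ is nonempty and bounded, and $E$ is a minimizer of
$\cA(\cdot,F,\lambda)$. We set
$$
a:=\frac{4(n+1)}{\kappa}.
$$

\begin{proposition}[\bf Tube estimate]\label{prop:tube}
If $\ell>0$ and $an\lambda\ell^2\le1$, then
\begin{equation}\label{tube}
|\{d_E<\ell\}|\le a\,\ell\,\cC_\beta(F).
\end{equation}
In particular, $|\p E|=0$.
\end{proposition}

Two lemmas precede the proof.

\begin{lemma}\label{lem:lattice}
Let $\Phi$ be a real submodular functional on a family of sets closed under
finite unions and intersections, and let $A_0,\dots,A_m$ belong to the family.
\begin{itemize}
\item[a)] If $\Phi(A_i)\le\Phi(G)$ for all $i$ and all $G\subseteq A_i$, then
$\Phi(A_0\cup\dots\cup A_m)\le\Phi(A_0)$.
\item[b)] If $\Phi(A_i)\le\Phi(G)$ for all $i$ and all $G\supseteq A_i$, then
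$\Phi(A_0\cap\dots\cap A_m)\le\Phi(A_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case a), $\Phi(A\cup A_i)\le\Phi(A)+\Phi(A_i)-\Phi(A\cap A_i)\le\Phi(A)$ for
every $A$, and we add the sets one by one. For b), exchange $\cup$ and $\cap$.
\end{proof}

\begin{lemma}[\bf Perimeter of unions and intersections]\label{lem:per}
Let $Z\subset\R^n\times\{0\}$ be a finite set of vectors of length at most
$\rho$, with $0\in Z$. If $A$ is the union or the intersection of the sets
$E+z$, $z\in Z$, then
\begin{equation}\label{per}
\kappa P(A)\le\cC_\beta(F)+\lambda\rho\,|A\Delta E| .
\end{equation}
\end{lemma}

\begin{proof}
We work in the family of bounded sets of $\cS$. The functionals $\cC_b$ and
$\cC_{-1}=P$ have constant coefficients, so they are invariant under horizontal
translations. Let $z\in Z$ and $G\subseteq E+z$. Using in turn $\beta\le b$,
\eqref{min} and the Lipschitz bound for $\sd_F$, we find
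\begin{align*}
\cC_b(E+z)-\cC_b(G)\le\cC_\beta(E)-\cC_\beta(G-z)
&\le-\lambda\int_{E\setminus(G-z)}\sd_F\,dx\\
&\le-\lambda\int_{(E+z)\setminus G}(\sd_F-\rho)\,dx .
\end{align*}
Thus Lemma \ref{lem:lattice} a) applies to the translates, with $A_0=E$ and
$\Phi(G)=\cC_b(G)+\lambda\int_G(\sd_F-\rho)\,dx$. For the union $A$ it gives
$$
\cC_b(A)\le\cC_b(E)-\lambda\int_{A\setminus E}(\sd_F-\rho)\,dx
\le\cC_\beta(E)+\lambda\int_{F\setminus E}d_F\,dx+\lambda\rho|A\setminus E|,
$$
and \eqref{per} follows from \eqref{coer} and \eqref{diss}.

For $G\supseteq E+z$ we use $\beta\ge-1$ instead:
$$
P(E+z)-P(G)\le\cC_\beta(E)-\cC_\beta(G-z)
\le\lambda\int_{G\setminus(E+z)}(\sd_F+\rho)\,dx .
$$
Thus Lemma \ref{lem:lattice} b) applies with
$\Phi(G)=P(G)+\lambda\int_G(\sd_F+\rho)\,dx$. For the intersection $A$ it gives
$$
P(A)\le P(E)+\lambda\int_{E\setminus A}(\sd_F+\rho)\,dx
\le P(E)+\lambda\int_{E\setminus F}d_F\,dx+\lambda\rho|E\setminus A| .
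$$
We multiply by $\kappa\le1$ and use \eqref{coer} and \eqref{diss} again.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:tube}]
Fix a finite set $I\subset\Q\cap(-\ell,\ell)$ containing $0$, and define
$$
A_0:=E,\qquad A_i:=\bigcup_{s\in I}(A_{i-1}+se_i)\quad(1\le i\le n+1),\qquad
m:=|A_{n+1}\Delta E|<+\infty .
$$
The sets $A_0,\dots,A_n$ involve only horizontal translations, of length at
most $n\ell$, and $|A_i\Delta E|\le m$. By Lemma \ref{lem:transl} a) and Lemma
\ref{lem:per},
$$
m\le\ell\sum_{i=0}^nP(A_i)
\le\frac{a\ell}{4}\big(\cC_\beta(F)+\lambda n\ell\,m\big)
\le\frac{a\ell}{4}\,\cC_\beta(F)+\frac m4 .
$$
Hence $m\le\frac12a\ell\,\cC_\beta(F)$. The same computation holds with
intersections in place of unions. Let $I$ increase to $\Q\cap(-\ell,\ell)$. By
Lemma \ref{lem:transl} b) with $U=(-\ell,\ell)^{n+1}$,
$$
\Big|\bigcup_{z\in U}(E+z)\setminus\bigcap_{z\in U}(E+z)\Big|
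\le a\ell\,\cC_\beta(F).
$$
If $d_E(x)<\ell$, the cube $x-U$ meets both $E$ and its complement, so $x$
belongs to the set on the left.
\end{proof}

\section{Existence and H\"older continuity of GMMs}\label{sec:GMM}

\begin{theorem}[\bf Existence]\label{teo:GMM}
Let $\beta$ satisfy \eqref{hyp} and let $E_0\in\cS$ be bounded. Then there is
a GMM starting from $E_0$. All discrete flows and all GMMs starting from $E_0$
lie in a bounded set depending only on $E_0$ and $\kappa$. Every such GMM
satisfies
\begin{equation}\label{holder}
|E(t)\Delta E(t')|\le4\sqrt{\frac{n+1}{\kappa}}\;P(E_0)\,|t-t'|^{1/2}
\qquad\text{for all }t,t'>0,
\end{equation}
and for all $t,t'\ge0$ if $|\p E_0|=0$. Moreover, along the sequence defining
the GMM,
\begin{equation}\label{GG}
\nu_{E_{\lambda_j}([\lambda_jt])}\,\cH^n\res\p^*E_{\lambda_j}([\lambda_jt])
\ \wto\ \nu_{E(t)}\,\cH^n\res\p^*E(t)\qquad\text{for all }t\ge0 .
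\end{equation}
\end{theorem}

\begin{proof}
We may suppose $E_0\neq\emptyset$. Choose $r$ with $E_0\subseteq K_r$ and let
$c:=\inf_{K_r}\Div\zeta>0$. By Proposition \ref{prop:min} and induction,
discrete flows exist, and each of them satisfies
\begin{equation}\label{conf}
E_\lambda(k)\subseteq K_{r-ck/\lambda}\subseteq K_r .
\end{equation}
Set
$D_k:=\lambda\int_{E_\lambda(k)\Delta E_\lambda(k-1)}d_{E_\lambda(k-1)}\,dx$.
From \eqref{diss} and \eqref{coer},
\begin{equation}\label{energy}
\kappa P(E_\lambda(k))\le\cC_\beta(E_\lambda(k))\le P(E_0),\qquad
\sum_{k\ge1}D_k\le P(E_0).
\end{equation}
For $k\ge1$ and $\ell>0$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
|E_\lambda(k)\Delta E_\lambda(k-1)|
\le|\{d_{E_\lambda(k-1)}<\ell\}|+\frac{D_k}{\lambda\ell}.
\end{equation}
Given integers $1\le p\le q$, put $N:=q-p+n$ and $\ell:=(a\lambda N)^{-1/2}$,
so that $an\lambda\ell^2\le1$. For $k\ge2$ the first term on the right of
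\eqref{cheb} is at most $a\ell P(E_0)$, by Proposition \ref{prop:tube}. Summing
over $p<k\le q$ we obtain
\begin{equation}\label{discr}
|E_\lambda(q)\Delta E_\lambda(p)|
\le\Big(aN\ell+\frac1{\lambda\ell}\Big)P(E_0)
=2\sqrt a\,P(E_0)\Big(\frac{q-p+n}{\lambda}\Big)^{1/2}.
\end{equation}

By \eqref{conf}, \eqref{energy} and a diagonal argument, there are
$\lambda_j\to+\infty$ such that $E_{\lambda_j}([\lambda_jt])$ converges in
$L^1$ for every rational $t\ge0$. By \eqref{discr} it is then a Cauchy sequence
for every $t>0$, and by \eqref{energy} its limit is in $\cS$. So a GMM exists.

Now take any GMM. It lies in $K_r$ by \eqref{conf}, and \eqref{holder} is the
limit of \eqref{discr}. The measures in \eqref{GG} are, up to sign, the
gradients of the characteristic functions. They converge as distributions and
have bounded mass, which proves \eqref{GG}. Finally, let $|\p E_0|=0$. Taking
$k=1$ in \eqref{cheb}, and letting $\lambda\to+\infty$ and then $\ell\to0^+$,
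we get
\begin{equation}\label{first}
\lim_{\lambda\to+\infty}|E_\lambda(1)\Delta E_0|=0 .
\end{equation}
Together with \eqref{discr} for $p=1$, this gives \eqref{holder} for $t'=0$.
\end{proof}

\begin{remark}
In \cite{BK} one has $\|\beta\|_\infty\le1-2\kappa$ and $|t-t'|<1$, and the
constant in \eqref{holder} is
$1+\kappa^{-1}(8/\kappa)^{n+1}\omega_{n+1}^{1/(n+1)}\mathfrak b(n)c_{n+1}$.
Here $\omega_m$ is the volume of the unit ball of $\R^m$,
$\mathfrak b(n)\ge1$ is the Besicovitch constant, and
$c_{n+1}=\omega_n(\omega_{n+1}/2)^{-n/(n+1)}$ is the relative isoperimetric
constant of the ball. From $\omega_{n+1}\le2\omega_n$ and
$\omega_{n+1}^{1/(n+1)}\ge2/\sqrt{n+1}$ we get
$\omega_{n+1}^{1/(n+1)}c_{n+1}\ge2/(n+1)$. So our constant is smaller for all
$n$ and $\kappa$.
\end{remark}

\begin{remark}\label{rem:initial}
The condition $|\p E_0|=0$ cannot be weakened to
$|\overline{E_0}\setminus E_0|=0$. Remove from a closed ball in $\Omega$ a
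sequence of open balls with dense centers and radii $r_i$, where $\sum r_i^n$
is small. What remains is a compact nowhere dense set of positive measure and
finite perimeter. Its set $E_0$ of density points satisfies
$|\overline{E_0}\setminus E_0|=0$ and $E_0\subseteq\p E_0$. Hence
$\cA(\emptyset,E_0,\lambda)=0$, so $E_\lambda(1)=\emptyset$ and
$E(t)=\emptyset$ for all $t>0$. Both \eqref{holder} at $t'=0$ and
\eqref{velocity} below fail for this set.
\end{remark}

\section{GMMs as distributional solutions in every dimension}\label{sec:distr}

Given a GMM obtained along $\{\lambda_j\}$, write
$E^j(t):=E_{\lambda_j}([\lambda_jt])$ and
$$
\mu^j_t:=\cH^n\res(\Omega\cap\p^*E^j(t)),\quad
\mu_t:=\cH^n\res(\Omega\cap\p^*E(t)),\quad
d\mu_j:=d\mu^j_t\,dt,\quad d\mu:=d\mu_t\,dt .
$$
Let $\nu_j(t,\cdot)$ and $\nu(t,\cdot)$ be the outer normals of $E^j(t)$ and
$E(t)$. The discrete velocity is
$v_j(t,\cdot):=-\lambda_j\sd_{E^j(t-1/\lambda_j)}$ for $t\ge1/\lambda_j$, and
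$v_j:=0$ for smaller $t$. By \eqref{conf}, $E^j(t)=\emptyset$ for
$t\ge T:=1+r/c$. So $\mu_j$ and $\mu$ are supported in the compact set
$[0,T]\times\overline{K_r}$, and the weak* convergences below can be tested
with all continuous functions. A field
$X=(X',X_{n+1})\in C^1_c(\overline\Omega,\R^{n+1})$ is {\it admissible} if
$X_{n+1}=0$ on $\p\Omega$.

\begin{theorem}[\bf Distributional solutions]\label{teo:distr}
Let $n\ge1$, $\|\beta\|_\infty\le1-2\kappa$, and let $E_0\in\cS$ be bounded
with $|\p E_0|=0$. Let $E(\cdot)$ be a GMM starting from $E_0$ such that
\begin{equation}\label{noloss}
\mu^j_t\wto\mu_t\quad\text{as Radon measures in $\R^{n+1}$, for a.e. }t\ge0 .
\end{equation}
Then there is $v\in L^2(\mu)$ such that, along a subsequence,
\begin{equation}\label{vconv}
v_j\mu_j\wto v\mu,\qquad v_j\nu_j\mu_j\wto v\nu\mu,\qquad
\int v^2\,d\mu\le\frac4\kappa P(E_0).
\end{equation}
Moreover:
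\begin{itemize}
\item[(i)] For a.e.\ $t$ the function $v(t,\cdot)$ is the distributional mean
curvature of $\Omega\cap\p^*E(t)$, that is,
\begin{equation}\label{curv}
\int(\Div X-\nu\cdot(\nabla X)\nu)\,d\mu_t=\int v\,X\cdot\nu\,d\mu_t
\qquad\forall X\in C^1_c(\Omega,\R^{n+1}).
\end{equation}
For every $\phi\in C^1_c([0,+\infty)\times\Omega)$,
\begin{equation}\label{velocity}
\int_0^{+\infty}\!\!\int_{E(t)}\p_t\phi\,dx\,dt+\int_{E_0}\phi(0,x)\,dx
=\int\phi\,v\,d\mu .
\end{equation}
\item[(ii)] If $\beta$ is Lipschitz, then for a.e.\ $t$ and all admissible $X$,
\begin{equation}\label{angle}
\int(\Div X-\nu\cdot(\nabla X)\nu)\,d\mu_t
=\int v\,X\cdot\nu\,d\mu_t+\int_{\Tr(E(t))}\Div_{\R^n}(\beta X')\,d\cH^n .
\end{equation}
If in addition $\sup_jP(\Tr(E^j(t)),\R^n)<+\infty$ for a.e.\ $t$, then for
a.e.\ $t$ the set $\Tr(E(t))$ has finite perimeter in $\R^n$ and the last
integral equals
$\int_{\p^*\Tr(E(t))}\beta\,X'\cdot\nu_{\Tr(E(t))}\,d\cH^{n-1}$.
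\end{itemize}
\end{theorem}

We first prove two lemmas on a single step of the scheme. In both, $F\in\cS$ is
nonempty and bounded, and $E$ is a nonempty minimizer of
$\cA(\cdot,F,\lambda)$.

\begin{lemma}[\bf $L^2$-bound for the velocity]\label{lem:L2}
If $\|\beta\|_\infty\le1-2\kappa$, then
$$
\int_{\Omega\cap\p^*E}d_F^2\,d\cH^n\le\frac4\kappa\int_{E\Delta F}d_F\,dx .
$$
\end{lemma}

\begin{proof}
For $s>0$ let $G_+:=E\cap\{\sd_F>s\}$ and $G_-:=\{\sd_F<-s\}\setminus E$. By
\eqref{cut}, applied to $E$ and to $\Omega\setminus E$, for a.e.\ $s$ we have
\begin{align*}
\cC_\beta(E\setminus G_+)+\cC_\beta(G_+)
&=\cC_\beta(E)+2\cH^n(E\cap\{\sd_F=s\}),\\
\cC_\beta(E\cup G_-)+\cC_{-\beta}(G_-)
&=\cC_\beta(E)+2\cH^n(\{\sd_F=-s\}\setminus E).
\end{align*}
In each line the first term is at least $\cC_\beta(E)$ by \eqref{min}, and the
second is at least $\kappa P(G_\pm)\ge\kappa P(E,\{\pm\sd_F>s\})$ by
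\eqref{coer}. Hence
$$
\kappa P(E,\{d_F>s\})\le2\cH^n\big((E\Delta F)\cap\{d_F=s\}\big).
$$
Multiply by $2s$, integrate over $s>0$ and use the coarea formula.
\end{proof}

The second lemma is a local version of Lemma \ref{lem:per}. It says that a
field which is close to $\nu_E$ on $\p^*E$ is close to $\nabla\sd_E$ in a thin
tube. Its proof starts from a weighted minimality inequality; a localized
comparison inequality is also used in \cite{DGS}, where it comes from a
calibration.

\begin{lemma}[\bf Tilt in a tube]\label{lem:tilt}
Let $\eta\in C^1_c(\Omega,[0,1])$, let $\xi\in C^1(\Omega,\R^{n+1})$ with
$|\xi|\le1$, and let $0<\ell<\dist(\supp\eta,\p\Omega)$. Put
$L:=\|\nabla\eta\|_\infty+\|\Div(\eta\xi)\|_\infty$. Then
\begin{multline*}
\frac1{2\ell}\int_{\{d_E<\ell\}}\eta\,(1-\xi\cdot\nabla\sd_E)\,dx\\
\le\int_{\Omega\cap\p^*E}(1-\xi\cdot\nu_E)\,d\cH^n
+\lambda\int_{E\Delta F}d_F\,dx+(\lambda\ell+L)\,|\{d_E<\ell\}| .
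\end{multline*}
\end{lemma}

\begin{proof}
The weighted perimeter
$P_\eta(G):=\int\eta\,|D\chi_G|=\int_0^1P(G,\{\eta>\tau\})\,d\tau$ is submodular
and lower semicontinuous. Let $G\subset\R^{n+1}$ be bounded with finite
perimeter, and let $w:=\eta\chi_G+(1-\eta)\chi_E$. The sets $\{w>\tau\}$,
$0<\tau<1$, have the same trace as $E$. We use them as competitors in
\eqref{min} and integrate in $\tau$. Since
$|Dw|\le\eta|D\chi_G|+(1-\eta)|D\chi_E|+|\nabla\eta|\chi_{G\Delta E}\,dx$, the
coarea formula yields
$$
P_\eta(E)\le P_\eta(G)+\lambda\int_\Omega\eta\,(\chi_G-\chi_E)\,\sd_F\,dx
+\int_{G\Delta E}|\nabla\eta|\,dx .
$$
For $|z|<\ell$ this also holds with $\eta(\cdot+z)$ and $G-z$ in place of
$\eta$ and $G$. With $\Psi(G):=P_\eta(G)+\lambda\int_G\eta\,\sd_F\,dx$ and
$g:=\lambda\ell\eta+|\nabla\eta|$, we deduce
$$
\Psi(E+z)\le\Psi(G)+\int_{G\Delta(E+z)}g\,dx .
$$
So Lemma \ref{lem:lattice} a) applies to $\Psi(G)-\int_Gg\,dx$, and Lemma
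\ref{lem:lattice} b) to $\Psi(G)+\int_Gg\,dx$. If $A$ is the union or the
intersection of $E$ and finitely many of these translates, we get
$\Psi(A)\le\Psi(E)+\int_{A\Delta E}g\,dx$, and therefore
\begin{equation}\label{parallel}
P_\eta(A)\le P_\eta(E)+\lambda\int_{E\Delta F}d_F\,dx+\int_{A\Delta E}g\,dx .
\end{equation}
By Lemma \ref{lem:transl} b) and lower semicontinuity, \eqref{parallel} extends
to $\bigcup_{|z|<s}(E+z)$ and $\bigcap_{|z|<s}(E+z)$ for $0<s<\ell$. Near
$\supp\eta$ these sets coincide with $\{\sd_E<s\}$ and $\{\sd_E\le-s\}$. Thus
\eqref{parallel} holds for $A=A_s:=\{\sd_E<s\}$ and a.e.\ $s\in(-\ell,\ell)$.

Since $|\p E|=0$, we have $|\nabla\sd_E|=1$ a.e.\ in $\Omega$. By the coarea
and Gauss--Green formulas,
$$
\int_{\{d_E<\ell\}}\eta\,(1-\xi\cdot\nabla\sd_E)\,dx
=\int_{-\ell}^{\ell}\Big(P_\eta(A_s)-\int_{A_s}\Div(\eta\xi)\,dx\Big)ds .
$$
We conclude by \eqref{parallel}, the inclusion
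$A_s\Delta E\subseteq\{d_E<\ell\}$, and the identity
$P_\eta(E)-\int_E\Div(\eta\xi)\,dx=\int_{\p^*E}\eta(1-\xi\cdot\nu_E)\,d\cH^n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo:distr}]
The first two steps are standard (compare \cite{Hu,LS,BK}), as is the use of a
smooth approximation of the limit normal (see for instance \cite{LO}).

{\bf Step 1.} We prove \eqref{vconv}. By \eqref{noloss}, \eqref{energy} and
dominated convergence, $\mu_j\wto\mu$. By Lemma \ref{lem:L2} and
\eqref{energy},
\begin{equation}\label{L2}
\int v_j^2\,d\mu_j\le\frac4\kappa\sum_{k\ge1}D_k\le\frac4\kappa P(E_0).
\end{equation}
So a subsequence of $v_j\mu_j$ converges weakly*. By the Cauchy--Schwarz
inequality the limit is a functional on $L^2(\mu)$ of norm at most
$(4P(E_0)/\kappa)^{1/2}$, and this defines $v$.

Given $\eps\in(0,1)$, choose $\xi\in C^1_c([0,+\infty)\times\Omega,\R^{n+1})$
with $|\xi|\le1$ and $\|\xi-\nu\|_{L^1(\mu)}<\eps$. By \eqref{GG} and the
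convergence of the total masses,
\begin{equation}\label{excess}
\lim_{j\to+\infty}\int(1-\xi\cdot\nu_j)\,d\mu_j=\int(1-\xi\cdot\nu)\,d\mu<\eps .
\end{equation}
As $|\nu_j-\xi|^2\le2(1-\xi\cdot\nu_j)$, we have
$\|\nu_j-\xi\|_{L^2(\mu_j)}\le\sqrt{2\eps}$ for large $j$, and likewise
$\|\nu-\xi\|_{L^2(\mu)}\le\sqrt{2\eps}$. Replacing the normals by $\xi$, and
letting $j\to+\infty$ and then $\eps\to0^+$, we get
$v_j\nu_j\mu_j\wto v\nu\mu$ and
$(\nu_j\otimes\nu_j)\mu_j\wto(\nu\otimes\nu)\mu$.

{\bf Step 2.} We prove \eqref{curv} and (ii). Let $X$ be admissible, and
suppose that $X$ has compact support in $\Omega$ or that $\beta$ is Lipschitz.
For $t\ge1/\lambda_j$ we differentiate the energy of $(\mathrm{Id}+sX)(E^j(t))$
at $s=0$. The first variation formula for the perimeter
\cite[Theorem 17.5]{Maggi} and a change of variables in the other two terms give
$$
\int(\Div X-\nu_j\cdot(\nabla X)\nu_j)\,d\mu^j_t
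=\int v_j\,X\cdot\nu_j\,d\mu^j_t
+\int_{\Tr(E^j(t))}\Div_{\R^n}(\beta X')\,d\cH^n ,
$$
where the last term is absent if $\supp X\subset\Omega$. If \eqref{noloss}
holds at time $t$, then $P(E^j(t),\Omega)\to P(E(t),\Omega)$. The lower
semicontinuity of $\cC_\gamma$ with $\gamma:=1-2\chi_{\Tr(E(t))}$ (Lemma
\ref{lem:cap} with $\kappa=0$) then gives
$$
\limsup_{j\to+\infty}\cH^n\big(\Tr(E^j(t))\Delta\Tr(E(t))\big)
=\limsup_{j\to+\infty}\int_{\p\Omega}\gamma\,(\chi_{E^j(t)}-\chi_{E(t)})\,d\cH^n
\le0 .
$$
Now multiply the first variation identity by a continuous function of $t$,
integrate, and pass to the limit with Step 1. This gives \eqref{curv} and
\eqref{angle} for a.e.\ $t$, and by separability the exceptional set can be
chosen independent of $X$. The last assertion of (ii) follows from the lower
semicontinuity of the perimeter and the Gauss--Green formula in $\R^n$.

{\bf Step 3.} We prove \eqref{velocity}. We may assume $|\phi(t,x)|\le\eta(x)$
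for some $\eta\in C^1_c(\Omega,[0,1])$. Write $\lambda=\lambda_j$,
$k=[\lambda t]$, $F_k:=E_\lambda(k)$, $\sd_k:=\sd_{F_k}$, and for
$t\ge1/\lambda$ set
$$
R_j(t):=\int_\Omega(\chi_{F_k}-\chi_{F_{k-1}})\,\phi\,dx
-\int\sd_{k-1}\,\phi\,d\mu^j_t .
$$
This vanishes when $F_{k-1}=\emptyset$, in particular for $t\ge T+1$, and we
disregard such times. After a shift of the time variable in the term with
$F_{k-1}$, we see from \eqref{vconv} that
$$
\lambda\int_{1/\lambda}^{+\infty}R_j\,dt\ \longrightarrow\
-\int_0^{+\infty}\!\!\int_{E(t)}\p_t\phi\,dx\,dt-\int_{E_0}\phi(0,x)\,dx
+\int\phi\,v\,d\mu .
$$
We must show that this limit is zero.

Take $\eps$ and $\xi$ as in \eqref{excess}. The Lipschitz field
$\sd_{k-1}\phi\,\xi$ has compact support in $\Omega$ and vanishes on
$\p F_{k-1}$. Applying the Gauss--Green formula to it on $F_k$ and on
$F_{k-1}$, we obtain $R_j=R'_j-R''_j-R'''_j$, where
\begin{align*}
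R'_j&:=\int_\Omega(\chi_{F_k}-\chi_{F_{k-1}})\,\phi\,
(1-\xi\cdot\nabla\sd_{k-1})\,dx,\\
R''_j&:=\int_\Omega(\chi_{F_k}-\chi_{F_{k-1}})\,\sd_{k-1}\Div(\phi\xi)\,dx,
\qquad
R'''_j:=\int\sd_{k-1}\,\phi\,(1-\xi\cdot\nu_j)\,d\mu^j_t .
\end{align*}
By \eqref{energy},
$\lambda\int|R''_j|\,dt\le\|\Div(\phi\xi)\|_\infty P(E_0)/\lambda\to0$. By
\eqref{L2} and \eqref{excess}, for large $j$,
$$
\lambda\int|R'''_j|\,dt\le\int|v_j|\,(1-\xi\cdot\nu_j)\,d\mu_j
\le\big(8\eps P(E_0)/\kappa\big)^{1/2}.
$$
It remains to estimate $\lambda\int|R'_j|\,dt$. The times with $k=1$ contribute
at most $2|F_1\Delta E_0|$, which tends to $0$ by \eqref{first}. Let $k\ge2$
and $\ell:=1/(\lambda\sqrt\eps)$. For large $j$, Proposition \ref{prop:tube}
and Lemma \ref{lem:tilt} apply with this $\ell$ to the minimizer $F_{k-1}$. We
use them in $\{|\sd_{k-1}|<\ell\}$, and Chebyshev's inequality in the
complement:
$$
\lambda|R'_j(t)|\le2\sqrt\eps\,\lambda D_k+\frac2{\sqrt\eps}
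\Big(\int_{\Omega\cap\p^*F_{k-1}}\big(1-\xi(t,\cdot)\cdot\nu_{F_{k-1}}\big)\,d\cH^n
+D_{k-1}+\frac C\lambda\Big),
$$
with $C$ independent of $j$ and $t$. Enlarging $C$, we may replace
$\xi(t,\cdot)$ by $\xi(t-1/\lambda,\cdot)$. We integrate over
$(2/\lambda,T+1)$ and note that
$\int_{1/\lambda}^{+\infty}D_{[\lambda t]}\,dt\le P(E_0)/\lambda$. By
\eqref{excess},
$$
\limsup_{j\to+\infty}\ \lambda\int|R'_j|\,dt\le2\sqrt\eps\,P(E_0)+2\sqrt\eps .
$$
Since $\eps$ is arbitrary, \eqref{velocity} follows.
\end{proof}

\end{document}
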